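\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{A Level-by-Level Separability Criterion for Non-Gaussian Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the total noise of the Einstein-Podolsky-Rosen-like operators with parameter $\xi$ obeys a sharp separable inequality at each of its eigenvalues. For any state with positive partial transposition, the probability of the $n$th level, given that the noise is not lower, is at most $1-\xi^2$. This condition contains the known bounds on the mean and the variance of the noise, and implies majorization. It follows that every two-mode-squeezed number state can be converted locally into the two-mode-squeezed vacuum of the same squeezing, but into none of stronger squeezing. In contrast, the conjectures that the entanglement of these states grows with each photon number and with the squeezing are all false.
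\end{abstract}

\maketitle

The entanglement of two-mode Gaussian states is decided by the second moments of operators like those of Einstein, Podolsky, and Rosen (EPR) \cite{EPR,Duan,Simon}. Non-Gaussian states require more information, and criteria have been built from higher moments \cite{SV,Namiki12}, entropies \cite{Walborn}, and functionals of phase-space distributions \cite{Nha,GHN}. A natural family on which to examine them is that of the two-mode-squeezed number states, or entangled number states (ENSs) \cite{Chizhov,Dell,Namiki09}. Namiki \cite{Namiki09} obtained the ENSs as eigenstates of the total noise of the EPR-like operators, and derived a separable bound on the variance of this noise which all of them violate. He also conjectured that their entanglement increases with each photon number and with the squeezing (see also \cite{Dell}). For one excited mode, the ordering in the photon number was proved through majorization by Garc\'{\i}a-Patr\'on \textit{et al.} \cite{GP}. For two excited modes, majorization relations have to our knowledge been found only for one photon in each mode and limited squeezing. In particular, the two-mode-squeezed vacuum (TMSV) is known to majorize that state for $\xi\le 0.6646$, where $\xi$ is the squeezing parameter defined below \cite{Namiki20}.

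In this Letter, we replace the bounds on the mean and the variance by a stronger condition on every level of the noise. The condition shows that the TMSV majorizes all ENSs at all squeezing, and it supplies an explicit conversion by local operations and classical communication (LOCC). We also disprove the three monotonicity conjectures.

Let $a=(\hat x_A+i\hat p_A)/\sqrt2$ and $b=(\hat x_B+i\hat p_B)/\sqrt2$ be the annihilation operators of Alice and Bob. We fix $0<\xi<1$ and write $\lambda:=\xi^2$. The total noise is
\begin{align}
\hat\Omega&:=\Big(\frac{\hat x_A}{\sqrt\xi}-\sqrt\xi\,\hat x_B\Big)^2+\Big(\frac{\hat p_A}{\sqrt\xi}+\sqrt\xi\,\hat p_B\Big)^2\nonumber\\
&=(\xi^{-1}-\xi)(2\hat N+1),\label{Omega}
\end{align}
where $\hat N:=\hat A^\dagger\hat A$ and $\hat A:=(a-\xi b^\dagger)/\sqrt{1-\lambda}$. The first moments may be removed by local displacements, but we need not assume this. With $U=e^{r(a^\dagger b^\dagger-ab)}$ and $\tanh r=\xi$ we have $\hat A=UaU^\dagger$. The ENSs are
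\begin{equation}
|N_A,N_B;\xi\rangle:=U|N_A\rangle_A|N_B\rangle_B ,
\end{equation}
on which $\hat N=N_A$, and the TMSV is $|0,0;\xi\rangle=\sqrt{1-\lambda}\sum_j\xi^j|j\rangle_A|j\rangle_B$. The criteria of Duan \textit{et al.} \cite{Duan} and of Namiki \cite{Namiki09} state, respectively, that separable states satisfy
\begin{align}
\langle\hat\Omega\rangle&\ge\xi^{-1}+\xi,\label{mean}\\
\langle\hat\Omega^2\rangle-\langle\hat\Omega\rangle^2&\ge4.\label{var}
\end{align}
We are concerned with the whole distribution and its tails,
\begin{equation}
P_n:=\Pr(\hat N=n),\qquad T_n:=\sum_{m\ge n}P_m .
\end{equation}

Suppose that the partial transposition $\rho^\Gamma$ of a state $\rho$, taken in Bob's number basis, is positive (PPT). This holds for all separable states \cite{Peres}. No assumption is made on the energy. Then $\rho^\Gamma$ is a density operator, and ${\rm Tr}[\rho\,X\otimes Y]={\rm Tr}[\rho^\Gamma X\otimes Y^T]$ for bounded $X$ and $Y$. We introduce the beam-splitter mode
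\begin{equation}
c:=\frac{a-\xi b}{\sqrt{1+\lambda}},
\end{equation}
and denote by $Q_k\ge0$ the probability of $c^\dagger c=k$ in the state $\rho^\Gamma$.

In order to relate $P$ to $Q$, we use the expansion in displacement operators \cite{CG},
\begin{equation}
z^{\hat N}=\int\!\frac{d^2\alpha}{\pi(1-z)}\exp\Big[-\frac{1+z}{1-z}\frac{|\alpha|^2}{2}\Big]\hat D_{A}(\alpha),\label{CG}
\end{equation}
where $-1<z<1$ and $\hat D_A(\alpha)=e^{\alpha\hat A^\dagger-\alpha^*\hat A}$. The same formula holds for any mode. With $\alpha'=\alpha/\sqrt{1-\lambda}$ we have $\hat D_A(\alpha)=\hat D_a(\alpha')\hat D_b(\xi\alpha'^*)$. Since $\hat D_b(\beta)^T=\hat D_b(-\beta^*)$, the partial transposition of this operator is
\begin{equation}
\hat D_a(\alpha')\hat D_b(-\xi\alpha')=\hat D_c(\sqrt\kappa\,\alpha),\qquad \kappa:=\frac{1+\lambda}{1-\lambda}.
\end{equation}
Let us define
\begin{equation}
w:=\frac{z-\lambda}{1-\lambda z},\qquad g(z):=\frac{1-\lambda}{1-\lambda z}.
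\end{equation}
They satisfy $-1<w<1$ and
\begin{equation}
\frac{1+w}{1-w}=\frac1\kappa\,\frac{1+z}{1-z},\qquad \frac{1-w}{1-z}=\kappa g(z).\label{wrel}
\end{equation}
Hence, after the change of variable $\alpha\to\alpha/\sqrt\kappa$, the transposed integral in Eq.~(\ref{CG}) is the expansion of $g(z)w^{c^\dagger c}$. We obtain
\begin{equation}
G(z):=\sum_nP_nz^n=g(z)F(z),\quad F(z):=\sum_kQ_kw^k.\label{GF}
\end{equation}
This is a form of the duality between the squeezer and the beam splitter under partial time reversal \cite{Namiki12,CJ}.

The Taylor coefficients of $g(z)w^k$ can be negative, so that Eq.~(\ref{GF}) does not display any inequality by itself. However, the partial sums over $k$ have nonnegative coefficients. To see this, consider the separable state
\begin{equation}
\sigma_k:=\frac1{k+1}\sum_{i=0}^k|i\rangle\langle i|_A\otimes|k-i\rangle\langle k-i|_B ,
\end{equation}
and let $P^{(k)}_n$ be its distribution of $\hat N$. The state equals its partial transposition. It is also invariant under any beam splitter, being the normalized projector onto total photon number $k$. Therefore $c^\dagger c$ is uniformly distributed on $\{0,\dots,k\}$, and Eq.~(\ref{GF}) gives
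\begin{equation}
g(z)\sum_{l=0}^kw^l=(k+1)\sum_nP^{(k)}_nz^n.\label{key}
\end{equation}
The use of $\sigma_k$ is borrowed from Van Herstraeten and Cerf \cite{VC}, who sent it through a balanced beam splitter to treat the Wigner functions of passive states.

We note that all $P_n^{(k)}$ are strictly positive. Indeed, $\sigma_k$ contains $|0\rangle_A|k\rangle_B$, for which $c^\dagger c$ is binomial and $F=[(1+\lambda w)/(1+\lambda)]^k=g^k$. This component has $G=g^{k+1}$, and all coefficients of $g^{k+1}$ are positive.

We now return to a general PPT state and take $0\le z<1$. From $1-w^k=(1-w)\sum_{l<k}w^l$ and Eqs.~(\ref{wrel}) and (\ref{key}), we find
\begin{align}
\frac{1-F(z)}{1-z}&=\sum_nR_nz^n,\label{R}\\
R_n&:=\kappa\sum_{k\ge1}k\,Q_kP_n^{(k-1)}\ge0.\label{Rdef}
\end{align}
The sums over $k$ and $n$ can be exchanged because all terms are nonnegative. On the other hand, $\sum_nT_{n+1}z^n=(1-G)/(1-z)$ and $T_0=1$, so that
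\begin{align}
\sum_n(T_{n+1}-\lambda T_n)z^n&=(1-\lambda z)\frac{1-G}{1-z}-\lambda\nonumber\\
&=(1-\lambda)\frac{1-F}{1-z}.
\end{align}
Comparison with Eq.~(\ref{R}) yields the identity
\begin{equation}
T_{n+1}-\lambda T_n=(1-\lambda)R_n .\label{identity}
\end{equation}
Since $T_{n+1}=T_n-P_n$, we arrive at our main result: \textit{Any PPT state, and hence any separable state, must satisfy}
\begin{equation}
P_n\le(1-\xi^2)\sum_{m\ge n}P_m,\qquad n=0,1,2,\dots\label{main}
\end{equation}
The vacuum has $P_n=(1-\lambda)\lambda^n$ and saturates all of these inequalities, so the constant is optimal at every level. By Eq.~(\ref{Rdef}) and $P_n^{(k)}>0$, equality at any one level holds if and only if $Q_0=1$.

Each inequality (\ref{main}) is a bounded linear witness, and it involves only $P_0,\dots,P_n$ because $T_n=1-\sum_{m<n}P_m$. These probabilities can be measured by photon counting after $U^\dagger$. They can also be obtained by homodyne tomography \cite{DMP} with local detectors, since each quadrature of $\hat A$ is a linear combination of one quadrature of $a$ and one of $b$.

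The ratio $h_n:=P_n/T_n$ is called the hazard rate, and it is known in statistics that a small hazard rate forces a distribution to be dispersed \cite{SS}. We need an explicit discrete form of this fact. Equation~(\ref{main}) gives $T_n\ge\lambda^n>0$ and $h_n\le1-\lambda$. Take any $\mu$ with $0<\mu\le\lambda$, and form a random set $S$ by including each integer $n\ge0$ independently with probability
\begin{equation}
q_n:=h_n/(1-\mu)\le1 .
\end{equation}
Since $T_n=\prod_{i<n}(1-h_i)\to0$ and every $h_i<1$, we have $\sum_nh_n=\infty$. By the Borel-Cantelli lemma $S$ is almost surely infinite, and we list it as $s_0<s_1<\cdots$. Let $Y$ be an independent geometric variable with $\Pr(Y=j)=\pi_j:=(1-\mu)\mu^j$. Given $S$, the event $s_Y=n$ has probability $(1-\mu)\mu^j$ if $n$ belongs to $S$ and has $j$ elements of $S$ below it, and probability zero if $n\notin S$. The average over $S$ is
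\begin{align}
\Pr(s_Y=n)&=q_n(1-\mu)\prod_{i<n}(1-q_i+\mu q_i)\nonumber\\
&=h_n\prod_{i<n}(1-h_i)=P_n.\label{stretch}
\end{align}
Thus $P$ is a mixture of copies of the geometric distribution, each placed in its original order on a subset of the levels.

Let us set $\mu=\lambda$. From $s_j\ge j$ we have $\langle\hat N\rangle\ge\lambda/(1-\lambda)$, which is Criterion (\ref{mean}). Next, $|s_i-s_j|\ge|i-j|$, and a variance is half the mean squared difference of two independent samples. Hence the variance of $s_Y$ for fixed $S$ is at least $\lambda/(1-\lambda)^2$, the variance of $Y$. Mixing over $S$ cannot lower this bound, and by Eq.~(\ref{Omega}) it is Criterion (\ref{var}). The two criteria are therefore consequences of the single condition (\ref{main}). Moreover, for fixed $S$, any $k$ levels carry at most the weight $\pi_0+\dots+\pi_{k-1}$. We thus have a majorization criterion: \textit{For any PPT state and any set $I$ of $k$ levels,}
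\begin{equation}
\sum_{n\in I}P_n\le1-\xi^{2k}.\label{maj}
\end{equation}
In particular, the vacuum minimizes the Shannon entropy and every R\'enyi entropy of $\hat\Omega$ among the PPT states.

The new conditions are strictly stronger than Criteria (\ref{mean}) and (\ref{var}) together. In Ref.~\cite{Namiki09} a superposition of ENSs was shown to be entangled if all its components have $N_A<\xi^2/(1-\xi^2)$, or if they share one value of $N_A$. Equation~(\ref{maj}) shows that \textit{any} state, pure or mixed, supported on finitely many values of $N_A$ has negative partial transposition. It also detects the mixture
\begin{equation}
p\,|N_A,N_B;\xi\rangle\langle N_A,N_B;\xi|+(1-p)\tau
\end{equation}
for every state $\tau$ whenever $p>1-\xi^2$. In contrast, for any $0<p<1$, the choice $\tau=|L,0;\xi\rangle\langle L,0;\xi|$ with large $L$ satisfies both moment criteria.

The closest earlier results of this kind concern a single mode. Vanbever proved that the Wigner function of the vacuum majorizes that of any Wigner-positive mixture of number states \cite{Vanbever}, and Liu and Qiao compared the weights of equal-area shells of a Wigner function with the geometric distribution \cite{LQ}. That setting corresponds to the limit $\xi\to1$ of Eq.~(\ref{GF}), where the EPR operators commute, and we claim no novelty for this limit. For $\xi<1$ the operators do not commute and $\hat\Omega$ has discrete levels. It is this case that governs the ENSs.

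The criterion extends to the case where each party holds $M$ modes. Let $\hat N=\sum_{i=1}^M\hat A_i^\dagger\hat A_i$, and let $Q$ be the distribution of $\sum_ic_i^\dagger c_i$ in $\rho^\Gamma$. Applying Eq.~(\ref{CG}) to each pair of modes gives $G=g^MF$. The vacuum has the negative binomial distribution
\begin{equation}
P^0_n=\binom{n+M-1}{n}(1-\lambda)^M\lambda^n ,
\end{equation}
with generating function $g^M$ and tails $T^0_n$. Equations (\ref{R}) and (\ref{Rdef}) hold unchanged, with the same two-mode numbers $P_n^{(k)}$, because they use only that $Q$ is a probability distribution. Then $\sum_n(T_{n+1}-T^0_{n+1})z^n=g^M\sum_jR_jz^j$, that is,
\begin{equation}
\frac{T_n}{T_n^0}=1+\sum_{j<n}R_j\frac{P^0_{n-1-j}}{T^0_n}.\label{ratio}
\end{equation}
The quotient $P^0_{m+1}/P^0_m=\lambda(m+M)/(m+1)$ is nonincreasing in $m$. Hence $T^0_n/P^0_{n-1-j}=\sum_{i\ge0}P^0_{n+i}/P^0_{n-1-j}$ is nonincreasing in $n$ for $n>j$, and the right-hand side of Eq.~(\ref{ratio}) is nondecreasing in $n$. Therefore \textit{any PPT state of $M+M$ modes must satisfy}
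\begin{equation}
P_n/T_n\le P^0_n/T^0_n,\qquad n=0,1,2,\dots
\end{equation}

We now turn to the entanglement of the ENSs. Since $U$ conserves the photon-number difference $d=N_A-N_B$ and is real in the number basis, the Schmidt decomposition is
\begin{equation}
|N_A,N_B;\xi\rangle=\sum_{n\ge\max\{d,0\}}C_n|n\rangle_A|n-d\rangle_B
\end{equation}
with real $C_n$. The numbers $C_n^2$ are the distribution of $U^\dagger a^\dagger aU$ in the state $|N_A\rangle_A|N_B\rangle_B$. The operator $U^\dagger aU=(a+\xi b^\dagger)/\sqrt{1-\lambda}$ turns into $\hat A$ under Bob's parity, which leaves the number states invariant up to a sign. Hence $C_n^2$ is exactly the distribution $P_n$ of the \textit{separable} state $|N_A\rangle_A|N_B\rangle_B$, and all the results above apply to it. The right-hand side of Eq.~(\ref{maj}) is the sum of the $k$ largest squared Schmidt coefficients of the TMSV. We conclude that \textit{the TMSV majorizes $|N_A,N_B;\xi\rangle$ for all $N_A$, $N_B$, and $\xi$.}

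In infinite dimensions the extension of Nielsen's theorem by Owari \textit{et al.} gives conversion up to an arbitrarily small error \cite{Nielsen}. Here Eq.~(\ref{stretch}) gives an exact protocol. Let $0<\xi'\le\xi$ and $\mu=\xi'^2$. Almost surely $S$ contains only levels with $C_n\neq0$, so that we can define
\begin{equation}
\hat K_S:=\sum_{j\ge0}\frac{\sqrt{\pi_j}}{C_{s_j}}\,|j\rangle\langle s_j|_A .
\end{equation}
By Eq.~(\ref{stretch}), the average of $\hat K_S^\dagger\hat K_S$ over $S$ is the projector onto the support of Alice's reduced state. These operators, together with the law of $S$, thus form a measurement with a continuous outcome $S$. For almost every outcome,
\begin{equation}
\hat K_S|N_A,N_B;\xi\rangle=\sum_j\sqrt{\pi_j}\,|j\rangle_A|s_j-d\rangle_B .
\end{equation}
Alice announces $S$, and Bob applies the isometry $|s_j-d\rangle\mapsto|j\rangle$. They are left with $|0,0;\xi'\rangle$.

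The restriction $\xi'\le\xi$ cannot be relaxed. For the state $|N_A\rangle_A|N_B\rangle_B$ we have $Q_k=0$ when $k>N_A+N_B$. By Eq.~(\ref{GF}), $G$ is then a polynomial divided by $(1-\lambda z)^{N_A+N_B+1}$, and $T_k=O(k^{N_A+N_B}\lambda^k)$. The weight outside the $k$ largest Schmidt coefficients cannot increase on average under LOCC \cite{Vidal}. It is at most $T_k$ for the ENS and equals $\xi'^{2k}$ for the target. The success probability is therefore at most $T_k/\xi'^{2k}$, which tends to zero if $\xi'>\xi$. Consequently,
\begin{equation}
|N_A,N_B;\xi\rangle\ \xrightarrow{\ \rm LOCC\ }\ |0,0;\xi'\rangle\quad\Longleftrightarrow\quad\xi'\le\xi ,\label{LOCC}
\end{equation}
and for $\xi'>\xi$ even a probabilistic conversion is impossible.

Let $E(N_A,N_B;\xi):=\sum_n\eta(C_n^2)$, with $\eta(p):=-p\ln p$, be the entropy of entanglement. If $(N_A,N_B)\ne(0,0)$, then $\langle c^\dagger c\rangle=(N_A+\lambda N_B)/(1+\lambda)>0$, so that $Q_0<1$ and every inequality (\ref{main}) is strict. For $\mu=\lambda$, a level with $C_n\ne0$ then has $0<q_n<1$, and the mixture (\ref{stretch}) is nontrivial at this level. The strict concavity of $\eta$ gives
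\begin{equation}
E(N_A,N_B;\xi)>E(0,0;\xi).\label{Emin}
\end{equation}
A bound of this type is what one expects from an amplifier analogue of the entropy photon-number inequality \cite{EPnI}. An entropy bound, however, implies neither the majorization nor Eq.~(\ref{LOCC}).

It is natural to ask whether the ordering continues above the TMSV. The conjectures of Ref.~\cite{Namiki09} assert that $E(N_A,N_B;\xi)$ increases (i) with $N_B$, (ii) with $N_A$, and (iii) with $\xi$, when the other two parameters are fixed. To examine them we write $n=N_A+j$. The Schmidt coefficient \cite{Chizhov,Namiki09} then takes the form
\begin{align}
C_{N_A+j}={}&\sum_l\frac{(-1)^l\xi^{2l+j}}{l!\,(l+j)!}\,(1-\lambda)^{\frac{N_A+N_B+1}{2}-l}\nonumber\\
&\times\frac{\sqrt{N_A!\,(N_A+j)!}}{(N_A-l)!}\,\frac{\sqrt{N_B!\,(N_B+j)!}}{(N_B-l)!},\label{C}
\end{align}
where $\max\{0,-j\}\le l\le\min\{N_A,N_B\}$. Let $N_A$, $N_B$, and $1/\xi$ grow in proportion to an integer $t$, with $x:=2\xi\sqrt{N_AN_B}$ fixed. For fixed $j$ and $l$, the power of $1-\lambda$ tends to one, and $\sqrt{N!(N+j)!}/(N-l)!$ is asymptotic to $N^{l+j/2}$. These factors are bounded by $1$ and $(N+|j|)^{l+j/2}$, respectively. The terms of Eq.~(\ref{C}) are thus dominated by $B^{2l+j}/[l!(l+j)!]$ with $B$ independent of $t$ and $l$, and
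\begin{equation}
\lim_{t\to\infty}C_{N_A+j}=\sum_l\frac{(-1)^l(x/2)^{2l+j}}{l!\,(l+j)!}=J_j(x),
\end{equation}
where $J_j$ is the Bessel function.

The entropy converges as well. The mean of $j$ is $\lambda(N_A+N_B+1)/(1-\lambda)$ and its variance is $\lambda(2N_AN_B+N_A+N_B+1)/(1-\lambda)^2$ \cite{Namiki09}, so that $\langle j^2\rangle$ stays bounded. From $\eta(p)\le p|j|+e^{-|j|}$, the terms with $|j|>L$ contribute at most $\langle j^2\rangle/L+2\sum_{j>L}e^{-j}$ to $E$. This tends to zero as $L\to\infty$, uniformly in $t$. Hence
\begin{equation}
\lim_{t\to\infty}E(N_A,N_B;\xi)=H(x):=\sum_{j=-\infty}^\infty\eta\big(J_j(x)^2\big).\label{H}
\end{equation}

\begin{table}[tb]
\caption{Tabulated values of the Bessel functions \cite{AS} and the corresponding terms of Eq.~(\ref{H}). The terms for $j$ and $-j$ are equal.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$j$ & $J_j(3.2)$ & $\eta(J_j^2)$ & $J_j(3.6)$ & $\eta(J_j^2)$\\
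\hline
0 & $-0.32019$ & 0.2335 & $-0.39177$ & 0.2877\\
1 & 0.26134 & 0.1833 & 0.09547 & 0.0428\\
2 & 0.48353 & 0.3398 & 0.44481 & 0.3206\\
3 & 0.34307 & 0.2518 & 0.39876 & 0.2924\\
4 & 0.15972 & 0.0936 & 0.21980 & 0.1464\\
5 & 0.05624 & 0.0182 & 0.08968 & 0.0388\\
6 & 0.01602 & 0.0021 & 0.02931 & 0.0061\\
\end{tabular}
\end{ruledtabular}
\end{table}

The function $H$ is not monotonic. From Table~\ref{tab}, the terms with $|j|\le6$ add up to $2.011$ at $x=3.2$ and to $1.982$ at $x=3.6$, with rounding errors below $0.002$. The remaining terms are nonnegative. At $x=3.6$ they are controlled by $|J_j(3.6)|\le u_j:=1.8^j/j!$. We have $u_7<0.0122$ and $\eta(u_7^2)<0.00132$. For $j\ge7$ we also have $\eta(u_{j+1}^2)/\eta(u_j^2)\le u_{j+1}/u_j\le0.225$, because $u\ln(1/u)$ is increasing for $u<1/e$. The terms with $|j|\ge7$ thus contribute less than $2\times0.00132/0.775<0.004$, and
\begin{equation}
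H(3.6)<1.99<2.00<H(3.2).
\end{equation}
For all sufficiently large $t$ it follows that
\begin{align}
E\big(400t,324t;\tfrac1{200t}\big)&<E\big(400t,256t;\tfrac1{200t}\big),\\
E\big(324t,100t;\tfrac1{100t}\big)&<E\big(256t,100t;\tfrac1{100t}\big),\\
E\big(t,t;\tfrac{1.8}{t}\big)&<E\big(t,t;\tfrac{1.6}{t}\big),
\end{align}
since $x=3.6$ on each left-hand side and $x=3.2$ on each right-hand side. \textit{Conjectures (i), (ii), and (iii) are all false.} The decrease comes from a node of the Schmidt distribution, which nearly empties the terms $j=\pm1$ at $x=3.6$.

At the level of majorization the ordering fails already for single photons. One squared Schmidt coefficient of $|1,1;\xi\rangle$ is $\lambda(1-\lambda)$, whereas those of $|1,0;\xi\rangle$ are $(1-\lambda)^2(j+1)\lambda^j$. Their ratio to the former is $(j+1)(1-\lambda)\lambda^{j-1}$. For $\lambda>1/2$ this is less than one when $j=0,1$. When $j\ge2$ it is at most $(1+1/j)(1-1/j)^{j-1}\le3/4$ for every $\lambda$. Hence $|1,0;\xi\rangle$ does not majorize $|1,1;\xi\rangle$ for $\xi^2>1/2$, although it does for $\xi\le0.54$ \cite{Namiki20}. The TMSV in our majorization relation thus cannot be replaced by the first excited state.

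In conclusion, we have derived a sharp separable inequality for every level of the total noise of the EPR-like operators, in any number of pairs of modes. For two modes it contains the criteria on the mean and the variance, and it detects every state supported on finitely many levels. Applied to products of number states, the same inequality shows that the TMSV is the least entangled ENS at each squeezing, and it determines exactly which TMSVs can be obtained from an ENS by LOCC. Above this minimum the entanglement is not monotonic in any of the three parameters. The majorization order between two general excited ENSs remains to be determined.

\end{document}
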